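\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gldim}{\operatorname{gl{.}dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\lto}{\longrightarrow}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\V{\mathcal V}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}
\def\bbZ{\mathbb Z}
\def\La{\Lambda}
\def\Si{\Sigma}

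\title[Tilting and finite global dimension]{A direct proof that tilting preserves\\ finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Keller and Krause bounded the global dimension of the endomorphism
  ring of a tilting object over a noetherian abelian category or a
  Grothendieck category. We obtain their bound using truncations and
  mapping cones, without reducing the first case to the second.
\end{abstract}

\maketitle

\section*{Introduction}

A tilting object identifies the derived category of an abelian category
with a derived category of modules, and one would like to know which
homological properties survive this passage. For algebras, finiteness
of global dimension has long been known to survive, see
\cite[III.3.4]{Ha} and \cite[12.5]{GR}. Keller and Krause \cite{KK}
extended this to abelian categories and gave an explicit bound. This
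note contains shorter and more elementary proofs of their two theorems.

Throughout, $\A$ is an abelian category of finite \emph{global
dimension} $d$, so $d\ge 0$ is minimal with $\Ext^i_\A(-,-)=0$ for
$i>d$.\footnote{Finiteness of $d$ is not repeated in the wording of
\cite[Theorem~1]{KK}. It is assumed in the abstract of that paper and
used in the proof of both assertions of the theorem, via
\cite[Lemma~11]{KK}. Nothing is claimed here about $\bfD^b(\mod\La)$
when $d=\infty$.} We consider an object $T$ of the derived category
$\bfD(\A)$ such that $\Hom(T,\Si^iT)=0$ for $i\neq0$. Put
$\La=\End(T)$, and let $t$ be the least length of an interval outside
which the cohomology of $T$ vanishes. Modules are right modules. The
categories of all, of finitely presented, and of finitely generated
projective $\La$-modules are written $\Mod\La$, $\mod\La$, and
$\proj\La$, and $\gldim\La$ is the global dimension of $\Mod\La$.

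There are two settings. In the first, $\A$ is essentially small, and
$T$ is called \emph{tilting} if it lies in $\bfD^b(\A)$ and generates it
as a thick subcategory.

\begin{thm}[Keller--Krause]\label{th:small}
  Suppose that every object of $\A$ is noetherian and that
  $T\in\bfD^b(\A)$ is tilting. Then $\gldim\La\le 2d+t$. If $\La$ is
  right coherent, then $\RHom(T,-)$ gives a triangle equivalence
  $\bfD^b(\A)\iso\bfD^b(\mod\La)$.
\end{thm}

In the second, $\A$ is a Grothendieck category, and $T$ is called
\emph{tilting} if it is compact and generates $\bfD(\A)$ as a localizing
subcategory.

\begin{thm}[Keller--Krause]\label{th:big}
  Suppose that $\A$ is a Grothendieck category and that $T\in\bfD(\A)$
  is tilting. Then $\RHom(T,-)$ gives a triangle equivalence
  $\bfD(\A)\iso\bfD(\Mod\La)$, the number $t$ is finite, and
  $\gldim\La\le 2d+t$.
\end{thm}

Like \cite{KK}, we start from derived Morita theory \cite{Ke94}, see
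also \cite[Theorem~3.8]{Ke06}. It says that for a tilting object $T$ the
dg algebra $\RHom(T,T)$ is quasi-isomorphic to $\La$, and that
$F=\RHom(T,-)$ yields a triangle equivalence
\begin{equation}\label{eq:morita}
  \bfD^b(\A)\iso\bfK^b(\proj\La)\qquad\text{or}\qquad
  \bfD(\A)\iso\bfD(\Mod\La)
\end{equation}
in the first or second setting respectively, with $FT\cong\La$. (In the
first setting one uses that idempotents split in $\bfD^b(\A)$
\cite{BS}.) This involves neither global dimension nor chain conditions.
It is the only result we quote beyond the basic properties of homotopy
and derived categories.

In \cite{KK}, Theorem~\ref{th:big} is proved with derived limits, which
first give the bound $2d+t+4$; a second pass lowers it.
Theorem~\ref{th:small} is then deduced by embedding $\A$ in a locally
noetherian Grothendieck category. That step needs Gabriel's theory
\cite{Ga}, Baer's criterion, and two results on the homotopy category of
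injectives \cite{Kr}. Later, Chen, Lin and Zhou
\cite[Proposition~3.6]{CLZ} used resolutions of unbounded complexes to
obtain a sharp vanishing statement, which makes the second pass
unnecessary. Goodbody \cite[Theorem~4.14]{Go} reproved the finiteness of
$\gldim\La$ in Theorem~\ref{th:big}, together with a converse, via
strong generation by injectives. We know of no earlier proof of
Theorem~\ref{th:small} that avoids the passage to a Grothendieck
category.

Here the sharp vanishing statement comes from truncating twice, with no
resolutions or limits (Lemma~\ref{le:vanishing}). Theorem~\ref{th:big}
follows by the comparison of t-structures used in \cite{GR,KK}. The main
point of the note is the proof of Theorem~\ref{th:small}, which is
independent of Theorem~\ref{th:big} and works with complexes of
$\La$-modules. We represent an extension class by a chain map and attach
cones to its source until the source is acyclic. The noetherian
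hypothesis lets us choose the cones so that the chain map extends at
every step.

\section*{Truncations and finite global dimension}

Write $\D^{\le n}$ for the objects of $\bfD(\A)$ with cohomology
concentrated in degrees $\le n$, and similarly $\D^{<n}$, $\D^{\ge n}$,
$\D^{>n}$. The corresponding canonical truncations are $\tau_{\le n}$,
and so on. Over any abelian category one has
$\Hom(\D^{\le n},\D^{>n})=0$. Finite global dimension gives vanishing in
the other direction. The tool is the brutal truncation, familiar from
the comparison of Yoneda extensions with morphisms in the derived
category \cite{Ve}.

\begin{lem}\label{le:vanishing}
  If $X\in\D^{\ge n}$ and $Y\in\D^{<n-d}$, then $\Hom(X,Y)=0$.
\end{lem}

\begin{proof}
  Any morphism $U\to V$ with $U\in\D^{\ge m}$ and $V\in\D^{\le m}$
  factors through $\Si^{-m}A$ for some $A\in\A$. Indeed, we may assume
  $U^i=0$ for $i<m$. After replacing $V$ by a quasi-isomorphic complex,
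  the morphism is a chain map. It then lands in the subcomplex
  $0\to V^m\to V^{m+1}\to\cdots$, which has cohomology only in
  degree $m$.

  Apply this to a morphism $X\to Y$ with $m=n$, and then to the second
  factor with $m=n-d-1$. We obtain a factorization
  \[X\lto\Si^{-n}A\lto\Si^{d+1-n}B\lto Y\qquad(A,B\in\A),\]
  whose middle arrow lies in $\Ext^{d+1}_\A(A,B)=0$.
\end{proof}

\section*{Tilting objects in $\bfD(\A)$}

In this section $\A$ is a Grothendieck category, so coproducts in
$\bfD(\A)$ are formed termwise. The next lemma is \cite[Lemma~7]{KK}; we
follow the idea of its proof, with cokernels in place of injectives.

\begin{lem}\label{le:compact}
  A compact object $C\in\bfD(\A)$ has bounded cohomology.
\end{lem}

\begin{proof}
  Put $Q^p=\Coker(C^{p-1}\to C^p)$. The projections form a chain map
  $C\to\coprod_p\Si^{-p}Q^p$, which induces the inclusions
  $H^pC\to Q^p$. In $\bfD(\A)$ it factors through a finite subcoproduct,
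  so $H^pC=0$ for almost all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:big}]
  The equivalence is \eqref{eq:morita}, and $t$ is finite by
  Lemma~\ref{le:compact}. After a shift, $T\in\D^{\ge -t}\cap\D^{\le0}$.
  Recall that $H^iFX\cong\Hom(T,\Si^iX)$. Thus $F$ takes $\D^{>0}$ to
  complexes with cohomology in positive degrees, and by
  Lemma~\ref{le:vanishing} it takes $\D^{<-d-t}$ to complexes with
  cohomology in negative degrees.

  Suppose that $FX$ is a module. Then the canonical morphisms
  $X\to\tau_{>0}X$ and $\tau_{<-d-t}X\to X$ are annihilated by $F$, hence
  are zero. Taking cohomology gives $X\in\D^{\ge-d-t}\cap\D^{\le0}$. So
  for any two modules $FX$ and $FY$, Lemma~\ref{le:vanishing} yields
  \[\Ext^n_\La(FX,FY)\cong\Hom(X,\Si^nY)=0\qquad\text{for }n>2d+t.\qedhere\]
\end{proof}

\section*{Tilting objects in $\bfD^b(\A)$}

Let $\A$ and $T$ be as in Theorem~\ref{th:small}, with $T$ shifted into
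$\D^{\ge -t}\cap\D^{\le0}$. We use \eqref{eq:morita} to regard
$\bfD^b(\A)$ as a full subcategory of the homotopy category
$\bfK(\Mod\La)$. Thus $T=\La$, and each $A\in\A$ is a bounded complex of
finitely generated projective modules. From now on degrees and
cohomology refer to complexes of $\La$-modules, and $\Hom$ denotes chain
maps up to homotopy.

\begin{lem}\label{le:amplitude}
  Up to homotopy equivalence, each $A\in\A$ is concentrated in degrees
  $-d,\dots,d+t$.
\end{lem}

\begin{proof}
  Let $A^*$ be the $\La$-dual complex. Lemma~\ref{le:vanishing} gives
  \[H^iA\cong\Hom(T,\Si^iA)=0\ \ (i>d+t),\qquad
    H^i(A^*)\cong\Hom(A,\Si^iT)=0\ \ (i>d).\]
  If the last non-zero term of $A$ has degree $>d+t$, the differential
  into it is surjective, hence split, and we can shorten $A$ by removing
  a contractible summand. If the first non-zero term has degree $<-d$,
  the same argument shortens $A^*$, and therefore $A\cong A^{**}$.
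\end{proof}

Let $\V$ be the class of complexes $X$ of $\La$-modules such that
\[\Hom(\Si^iA,X)=0\qquad\text{for all }A\in\A\text{ and }i>0.\]
The chain condition is used only in the following lemma.

\begin{lem}\label{le:cone}
  Let $X\in\V$, $A\in\A$, and $i\le0$. Every morphism
  $u\colon\Si^iA\to X$ factors through a morphism $v\colon\Si^iB\to X$
  with $B\in\A$ and $\Cone(v)\in\V$.
\end{lem}

\begin{proof}
  For $B,C\in\A$, $j>0$, and any $v\colon\Si^iB\to X$, we have an exact
  sequence
  \[0\lto\Hom(\Si^jC,\Cone(v))\lto\Hom(\Si^{j-1}C,\Si^iB)
    \xrightarrow{\ v_*\ }\Hom(\Si^{j-1}C,X).\]
  The source of $v_*$ is $\Ext_\A^{i-j+1}(C,B)$, which vanishes unless
  $i=0$ and $j=1$. So for $i<0$ we take $v=u$. For $i=0$ we must arrange
  that $vw=0$ implies $w=0$, for every $w\colon C\to B$ in $\A$.

  The functor $\Hom(-,X)$ is left exact on $\A$, since short exact
  sequences give exact triangles and $\Hom(\Si\A,X)=0$. As $A$ is
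  noetherian, there is a subobject $K\subseteq A$ maximal with $u|_K=0$,
  and $u$ factors through some $v\colon B=A/K\to X$. If $vw=0$, then $v$
  factors through $\Coker w$ by left exactness. Hence $u$ vanishes on
  the kernel of $A\to\Coker w$. By maximality this kernel is $K$, that
  is, $w=0$.
\end{proof}

We now iterate, in the manner of the small object argument \cite{Qu}.

\begin{lem}\label{le:acyclic}
  Let $X\in\V$, and let $Y$ be a complex with $\Hom(\Si^iA,Y)=0$ for all
  $A\in\A$ and $i\le0$. Then every chain map $f\colon X\to Y$ factors
  through an acyclic complex.
\end{lem}

\begin{proof}
  An \emph{enlargement} of $(X,f)$ is a complex $X'\in\V$ containing $X$
  as a subcomplex, together with a chain map $X'\to Y$ extending $f$. We
  make two observations.

  (a) Each morphism $u\colon\Si^iA\to X$, with $A\in\A$ and $i\in\bbZ$,
  becomes zero in some enlargement. For $i>0$ it is zero already. For
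  $i\le0$ take $X'=\Cone(v)$ with $v$ as in Lemma~\ref{le:cone}. The
  assumption on $Y$ makes $fv$ null-homotopic, and a null-homotopy
  extends $f$ to the cone.

  (b) The union of a chain of enlargements is an enlargement. Indeed,
  $\Hom(\Si^iA,-)$ takes such unions to direct limits, because $A$ is a
  bounded complex of finitely generated modules.

  Well-order all morphisms $\Si^iA\to X$, where $i\in\bbZ$ and $A$ runs
  through a skeleton of $\A$. Kill them one after another, applying (a)
  to the current enlargement at successor steps and (b) at limit steps.
  This gives an enlargement $X_1$ in which they all vanish. Repeat the
  construction to get $X\subseteq X_1\subseteq X_2\subseteq\cdots$. Then
  $f$ extends to the union $X_\infty$, and
  $\Hom(\Si^iA,X_\infty)=\varinjlim_k\Hom(\Si^iA,X_k)=0$ for all $A$ and
  $i$. Like every object of $\bfD^b(\A)$, the complex $\La=T$ is a finite
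  iterated extension of objects $\Si^iA$. Therefore
  $H^pX_\infty=\Hom(\Si^{-p}\La,X_\infty)=0$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
  Let $M,N$ be arbitrary $\La$-modules and $n>2d+t$. Choose a projective
  resolution $P\to M$ and put
  \[X=\Si^{-d-t}P,\qquad Y=\Si^{n-d-t}N,\]
  so that $\Ext^n_\La(M,N)\cong\Hom(X,Y)$. Let $A\in\A$ and apply
  Lemma~\ref{le:amplitude}. For $i>0$, the bounded complex of projectives
  $\Si^iA$ lies in degrees $<d+t$, and so
  \[\Hom(\Si^iA,X)\cong\Hom(\Si^iA,\Si^{-d-t}M)=0.\]
  For $i\le0$ it lies in degrees $\ge-d$, whereas $Y$ lies in degree
  $d+t-n<-d$, and so $\Hom(\Si^iA,Y)=0$. By Lemma~\ref{le:acyclic}, every
  chain map $X\to Y$ factors through an acyclic complex. It is then
  null-homotopic, since $X$ is a right bounded complex of projectives.
  Thus $\gldim\La\le2d+t$.

  If $\La$ is right coherent, it follows that each finitely presented
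  module has a finite resolution by finitely generated projectives.
  Hence $\bfK^b(\proj\La)\to\bfD^b(\mod\La)$ is an equivalence, and we
  compose it with \eqref{eq:morita}.
\end{proof}

\section*{Concluding remarks}

We record how far the arguments reach.

\begin{rem}
  Lemma~\ref{le:vanishing} holds for every abelian category of global
  dimension $d$. It is proved in \cite[Proposition~3.6]{CLZ} for
  categories with enough projectives or enough injectives, and
  \cite[Remark~3.7]{CLZ} asks whether that assumption is needed, noting
  that the hereditary case was known. The lemma shows that it is not.
\end{rem}

\begin{rem}
  Lemmas~\ref{le:cone} and \ref{le:acyclic} use only that $\A$ is the
  noetherian heart of a bounded t-structure on $\bfK^b(\proj\La)$. If all
  objects of such a heart can be represented in degrees $a,\dots,b$,
  then the same proof gives $\gldim\La\le b-a$. For $\La$ right
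  noetherian and $\A=\mod\La$, this is the noetherian case of Auslander's
  theorem that finitely generated modules detect the global dimension
  \cite{Au}. His transfinite argument is a precursor of
  Lemma~\ref{le:acyclic}. Orthogonality statements of a similar shape
  occur in Bondarko's theory of weight structures adjacent to
  t-structures \cite{Bo}.
\end{rem}

\begin{rem}
  The chain condition cannot be omitted from Theorem~\ref{th:small}. Let
  $\La$ be an infinite product of fields. Then $\A=\mod\La=\proj\La$ is
  abelian and $T=\La$ is tilting with $d=t=0$, but $\La$ is not
  semisimple.
\end{rem}

\end{document}
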